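\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak g}
\newcommand{\ii}{\mathrm i}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\vs}{v_{\rm s}}
\newcommand{\vf}{v_{\rm f}}
\newcommand{\cs}{c_{\rm s}}
\newcommand{\cf}{c_{\rm f}}

\title{Two-velocity low-temperature thermodynamics of the integrable
$G_2$ chain and of all Kirillov--Reshetikhin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the low-temperature pressure of the rational spin chain built on any
Kirillov--Reshetikhin module of any simple Lie algebra, with a magnetic field and a
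coupling to the energy current. When the module is not perfect, the pressure is the sum
of a slow charged part and a fast neutral part, and we obtain both velocities and both
central charges. For the seven-state $G_2$ chain the central charges are $14/5$ and
$7/10$, those of the $(G_2)_1$ Wess--Zumino--Witten model and of the tricritical Ising
model, and the velocities are in the ratio $1:6$. This rules out the two descriptions
proposed so far. The proof uses no string hypothesis and no assumption on the zeros of
eigenvalues.

\medskip
\noindent{\it PACS:} 75.10.Pq, 02.30.Ik, 05.30.-d

\noindent{\it Keywords:} Lattice Integrable Models; Quantum Transfer Matrix; Central Charge
\end{abstract}

\section{Introduction}

One of the main reasons to solve a critical quantum chain is to learn its universality
class. Conformal invariance predicts that the central charge can be read off from the
$T^2$ term of the free energy \cite{Aff,BCN}. For integrable chains with a simply-laced
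symmetry algebra, the thermodynamic Bethe ansatz points in this way to a single
Wess--Zumino--Witten (WZW) model \cite{Bab,BR}. The picture is less clear when there are
roots of two lengths.

The smallest exceptional example is the $G_2$ chain with seven states per site
\cite{Ogi}. Its periodic spectrum was analysed by Martins \cite{Mar}, and Li, Cao, Sun,
Yang, Shi and Wang \cite{Li} treated it with non-diagonal open boundaries. The chain is
of physical interest because the $(G_2)_1$ WZW model carries Fibonacci anyons \cite{HK}.
Two incompatible descriptions of its low-energy sector are in circulation. The older
literature, reviewed in \cite{LQSL}, suggests $(G_2)_1$ alone, with $c=14/5$. Martins
found two sound velocities and proposed a product of two $c=1$ theories; a similar
proposal exists for $Sp(2n)$ \cite{Mar2}. The numerical study \cite{LQSL} saw the
multiplets of $(G_2)_1$, but obtained $c\approx7.01$ from the ground-state energy,
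$c\approx3.37$ from overlaps and $c$ between $2.8$ and $3.4$ from entanglement. It left
the question open.

In this paper we answer the question at the level of thermodynamics. In the
normalization of \cite{Li}, we prove that the free energy per site of the $G_2$ chain is
\begin{equation}\label{intro}
e_0-\frac{\pi T^2}{6}\Big(\frac{14/5}{\pi/6}+\frac{7/10}{\pi}\Big)+o(T^2)
=e_0-\frac{35}{12}\,T^2+o(T^2).
\end{equation}
A coupling to the energy current separates the two terms, so the velocities $\pi/6$,
$\pi$ and the central charges $14/5$, $7/10$ are determined individually. Only the slow
term responds to a magnetic field, and it responds as a current algebra of level one.
This is a special case of Theorem~\ref{main}, which covers every Kirillov--Reshetikhin
(KR) module of every simple Lie algebra.

We use the quantum transfer matrix \cite{Suz,Klu}, including its version with an energy
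current \cite{KS}, and the route from fusion relations to integral equations of
\cite{Klu,JKS}. The formal low-temperature analysis of such equations by dilogarithms is
due, for general Lie algebras, to Bazhanov and Reshetikhin \cite{BR} and Kuniba
\cite{Kun}. Formula \eqref{intro} is within reach of that formal method, although we have
not found it in the literature. These methods assume either a string hypothesis or the
location of the zeros of the dominant eigenvalue. The closest rigorous works
\cite{GGKS,FGK} concern the spin-$\frac12$ XXZ chain. We replace the assumptions by two
arguments. Complete positivity excludes zeros from the relevant strips, and a maximum
principle controls the infinite system of equations uniformly in the temperature.

Section 2 collects the properties of the $R$-matrices, and section 3 defines the chain and
states the theorem. Section 4 gives the functional relations and analytic properties of
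the quantum transfer matrices. They are turned into integral equations in section 5, whose
low-temperature limit is taken in section 6. Section 7 returns to $G_2$, and section 8
concludes. The technical proofs are in Appendices A--D.

\section{$R$-matrices and their properties}

Let $\g$ be a complex simple Lie algebra of rank $r$, with dual Coxeter number $h^\vee$,
simple roots $\alpha_a$ and fundamental weights $\omega_a$. Long roots have squared length
$2$. Put
\[
d_a=\tfrac12(\alpha_a,\alpha_a),\qquad \nu_a=1/d_a,\qquad \nu=\max_a\nu_a .
\]
If $\nu>1$, the short simple roots form a diagram of type $A_{r'}$, which defines $r'$.

The Yangian $Y$ is generated by $X$ and $J(X)$, $X\in\g$. We take Drinfeld's relations
\cite{Dri} with $\hbar=\ii$, so that
$\Delta J(X)=J(X)\otimes1+1\otimes J(X)+\frac{\ii}{2}[X\otimes1,\Omega]$, where $\Omega$ is
the Casimir tensor. The adjoint $X\mapsto X^*$ of the compact real form extends, by
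$J(X)^*=J(X^*)$, to an antilinear anti-automorphism of $Y$ that commutes with $\Delta$. A
module is \emph{unitary} if it has a positive definite Hermitian form for which $*$ is the
adjoint. The map $\iota:X\mapsto X$, $J(X)\mapsto-J(X)$ is an automorphism that reverses
$\Delta$. We write $V(x)$ for the module $V$ with $J(X)$ replaced by $J(X)+xX$.

The KR module $W^{(a)}_m$ is the irreducible module of highest weight $m\omega_a$ in which
the weight $m\omega_a-\alpha_a$ has multiplicity one and $J(X)$ kills the top vector for
$X$ in the Cartan subalgebra. The module $W^{(a)}_0$ is trivial. The Drinfeld polynomial
of $W^{(a)}_m(x)$ is a string of length $m$ centred at $x$, up to a shift common to all
$a,m$. By this description, $\iota$ takes $W^{(a)}_m(x)$ to $W^{(a)}_m(-x)$, and the
Hermitian dual of $W^{(a)}_m(x)$ is $W^{(a)}_m(\bar x)$.

The dimension of $W^{(a)}_m$ grows polynomially in $m$. Indeed, in the associated graded
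$\g[t]$-module the top vector is killed by $X_{-\alpha}t^k$ for
$k\ge\operatorname{ht}\alpha$, so the module is spanned by monomials of degree $O(m)$ in
finitely many elements.

We use the $T$-system of Nakajima and Hernandez \cite{Naka,Her}, which passes from quantum
loop algebras to Yangians by \cite{GTL}. In the commutative Grothendieck ring,
\begin{equation}\label{Tsys}
[W^{(a)}_m(x+\tfrac{\ii d_a}{2})]\,[W^{(a)}_m(x-\tfrac{\ii d_a}{2})]
=[W^{(a)}_{m+1}(x)\otimes W^{(a)}_{m-1}(x)]+[S^{(a)}_m(x)],
\end{equation}
and both modules on the right are irreducible. To describe $S^{(a)}_m(x)$, let
$\Sigma_n=\{-\frac{n-1}2,-\frac{n-3}2,\dots,\frac{n-1}2\}$, with $\Sigma_0$ empty. Then
$S^{(a)}_m(x)$ is the tensor product, over the neighbours $b$ of $a$ in the Dynkin diagram,
of
\begin{align*}
&W^{(b)}_{md_a/d_b}(x) &&\text{if } d_b\le d_a,\\
&\bigotimes_{y\in\Sigma_{\nu-l}}W^{(b)}_n(x+\ii d_ay)\otimes
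 \bigotimes_{y\in\Sigma_l}W^{(b)}_{n+1}(x+\ii d_ay)
 &&\text{if } d_b>d_a,\ m=\nu n+l,\ 0\le l<\nu .
\end{align*}

The following two lemmas are proved in Appendix A. The first is a form of Chari's
criterion \cite{Cha}.

\begin{lemma}\label{irr}
$W^{(a)}_m(x)\otimes W^{(b)}_n$ is irreducible if
$2|\Im x|<d_a+d_b+|md_a-nd_b|$.
\end{lemma}

\begin{lemma}\label{uni}
Every $W^{(a)}_m$ is unitary.
\end{lemma}

For KR modules $V,V'$, the universal $R$-matrix acts on $V(x)\otimes V'$ as a scalar
series times a rational matrix $R_{VV'}(x)=1+O(1/x)$ that fixes the product of the top
vectors \cite{Dri,GTLW}. These matrices commute with $\g$ and satisfy the Yang--Baxter
equation. With $\mathcal P$ the permutation, $\check R_{VV'}(x)=\mathcal PR_{VV'}(x)$
intertwines $V(x)\otimes V'$ with $V'\otimes V(x)$. It is regular and invertible wherever
$V(x)\otimes V'$ is irreducible. For $V=W^{(a)}_m$ we therefore have
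\begin{align}
\text{regularity:}\quad&\check R_{VV}(0)=1,\qquad \check R_{VV}(z)\check R_{VV}(-z)=1,
\label{reg}\\
\text{unitarity:}\quad&R_{VV'}(z)^\dagger=R_{VV'}(\bar z)^{-1},\label{unit}\\
\text{positivity:}\quad&\check R_{VV}(2\ii y)>0\qquad(y\in\mathbb R,\ |y|<d_a/2).\label{pos}
\end{align}
Here \eqref{reg} and \eqref{unit} follow from Schur's lemma, the latter first for real
$z$. They make $\check R_{VV}(2\ii y)$ Hermitian. By Lemma~\ref{irr} this matrix stays
invertible from $y=0$ up to $|y|=d_a/2$, the endpoint excluded, which gives \eqref{pos}.

\section{Integrable chain and its low-temperature pressure}

Fix $W=W^{(p)}_s$ and put $R=R_{WW}$. The transfer matrix of the periodic chain
$W^{\otimes N}$ is $t(u)=\tr_0R_{10}(u)\cdots R_{N0}(u)$. With $h=\ii\check R'(0)$, the
Hamiltonian and the energy current are the commuting Hermitian operators
\begin{equation}
H=\sum_{k=1}^Nh_{k,k+1},\qquad Q=\ii\sum_{k=1}^N[h_{k-1,k},h_{k,k+1}].
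\end{equation}
The sign is antiferromagnetic: for spin $\frac12$ one has $h=\mathcal P-1$. Let $\mu$ be a
real element of the Cartan subalgebra, acting on all sites. It is the magnetic field
divided by the temperature $T=1/\beta$. The pressure
\begin{equation}
P(\beta,\lambda,\mu)=\lim_{N\to\infty}\frac1N\log\tr\,e^{-\beta(H-\lambda Q)+\mu}
\end{equation}
exists because the interaction has finite range. It is not changed by bounded Hermitian
boundary terms.

Let $\ell=\lceil sd_p\rceil$ and $c(\g,k)=k\dim\g/(k+h^\vee)$. The module $W$ is called
\emph{perfect} if $sd_p$ is an integer. Otherwise $\alpha_p$ is short and
$s=\nu(\ell-1)+j$ with $0<j<\nu$.

\begin{theorem}\label{main}
There are constants $e_0$ and $\lambda_0>0$, given in section 5, such that for fixed
$|\lambda|<\lambda_0$ and fixed $\mu$, as $\beta\to\infty$,
\begin{equation}\label{result}
P=-\beta e_0+\frac1\beta\left[
\frac{\frac{\pi}{6}\cs+\frac{\ell}{2\pi}(\mu,\mu)}{\vs(1-\lambda^2\vs^2)}
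+\frac{\frac{\pi}{6}\cf}{\vf(1-\lambda^2\vf^2)}\right]+o\Big(\frac1\beta\Big),
\end{equation}
where $\vs=2\pi/h^\vee$. If $W$ is perfect, then $\cs=c(\g,\ell)$ and the second term in
the bracket is absent. If $W$ is not perfect, then
\begin{equation}\label{data}
\begin{gathered}
\cs=c(\g,\ell-1)+c(\g,1),\qquad \vf=\frac{2\pi\nu}{r'+1},\\
\cf=c(\mathfrak{sl}_{r'+1},j)+c(\mathfrak{sl}_{r'+1},\nu-j)-c(\mathfrak{sl}_{r'+1},\nu).
\end{gathered}
\end{equation}
\end{theorem}

In a conformal theory of velocity $v$, the coupling $\lambda$ gives the right and left
movers the inverse temperatures $\beta(1\mp\lambda v)$. Each term of \eqref{result} is
exactly the pressure of such a theory. The bracket is a rational function of $\lambda$, so
its poles and residues determine the velocities and the central charges uniquely.

For perfect modules the theorem confirms the prediction of \cite{BR,Kun}. For the other
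modules it gives
\[
\begin{array}{c|cccc}
\g&B_r&C_r&F_4&G_2\\ \hline
\vf/\vs&2r-1&2(r+1)/r&6&6\\
\cf&1/2&2(r-1)/(r+2)&4/5&7/10\\
\cs\text{ for }\ell=1&r+1/2&r(2r+1)/(r+2)&26/5&14/5
\end{array}
\]
The values of $\cf$ are those of the Ising, $\mathbb Z_r$ parafermion, three-state Potts
and tricritical Ising models.

\section{Functional relations of the quantum transfer matrices}

By Weyl invariance we may take $\mu$ dominant. Throughout this section
$\beta,\lambda,\mu$ are fixed.

\subsection{Fused quantum transfer matrices}

Let $M$ be large and even. Let $u_1,\dots,u_M$ be the numbers
$-\frac{\ii\beta}{2M}\pm(-\ii\beta\lambda/M)^{1/2}$, each taken $M/2$ times. Then
\begin{equation}\label{us}
\sum_k\Im u_k=-\frac\beta2,\qquad\sum_k\Im u_k^2=-\beta\lambda,\qquad
\sum_k|u_k|^3=O(M^{-1/2}).
\end{equation}
For $V=W^{(a)}_m$ define on $V\otimes W^{\otimes M}$ the monodromy matrix
$T(z)=R_{V1}(z+u_1)\cdots R_{VM}(z+u_M)$. Define $\bar T(z)$ in the same way with
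$\bar u_k$ in place of $u_k$. By \eqref{unit}, $T(z)^\dagger=\bar T(\bar z)^{-1}$. The
quantum transfer matrices act on $Z\in\operatorname{End}(W^{\otimes M})$ by
\begin{equation}\label{QTM}
\Phi_{a,m}(z)Z=\tr_V\{e^{\mu_V}\,T(z)\,(1\otimes Z)\,\bar T(z)^{-1}\}.
\end{equation}
They are rational in $z$. By Lemma~\ref{irr} they have no poles in the strip
$\mathcal S_a=\{|\Im z|\le d_a/2\}$. At infinity they equal the character
$\chi_{a,m}=\tr_Ve^\mu$. The next lemma is proved in Appendix B.

\begin{lemma}\label{trot}
Let $\varrho_M$ be the spectral radius of $\Phi_{p,s}(0)$. Then
$P=\lim_{M\to\infty}\log\varrho_M$.
\end{lemma}

If the universal $R$-matrix is used in \eqref{QTM}, the result is additive on exact
sequences and multiplicative on tensor products of auxiliary modules. Hence all
$\Phi_{a,m}(z)$ commute, and \eqref{Tsys} gives
\begin{equation}\label{fus}
\Phi_{a,m}(x+\tfrac{\ii d_a}2)\,\Phi_{a,m}(x-\tfrac{\ii d_a}2)
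=\Phi_{a,m+1}(x)\,\Phi_{a,m-1}(x)+f_{a,m}(x)\prod\Phi_{b,n}(z).
\end{equation}
The product runs over the factors $W^{(b)}_n(z)$ of $S^{(a)}_m(x)$, and $\Phi_{a,0}=1$.

The scalar $f_{a,m}(x)=\prod_kg_{a,m}(x+u_k)/g_{a,m}(x+\bar u_k)$ comes from the
normalization of $R$. The normalizing series is multiplicative in the Drinfeld polynomials.
So $g_{a,m}$ is the product, over a string of length $m$, of the quantum determinants of
the $\mathfrak{sl}_2$ Yangian of the vertex $a$. That determinant is $1$ for $a\ne p$, and
it is $(x-\ii sd_p/2)/(x+\ii sd_p/2)$ for $a=p$. After cancellations,
\[
g_{p,m}(x)=\prod_{l=1}^{\min(m,s)}\frac{x-\ii\kappa_l}{x+\ii\kappa_l},\qquad
\kappa_l=\tfrac12(|m-s|+2l-1)d_p .
\]
Write $\hat F(k)=\int e^{-\ii kx}F(x)\,dx$, and define $G^a_{mn}$ and $\cD$ by
\begin{equation}\label{GD}
\hat G^a_{mn}(k)=\sum_{l=1}^{\min(m,n)}e^{-(|m-n|+2l-1)d_a|k|/2},\qquad
\cD F(z)=2\pi\ii\sum_{k=1}^M\int_{z+\bar u_k}^{z+u_k}F(w)\,dw .
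\end{equation}
Then $f_{a,m}>0$ on the real line, and
\begin{equation}\label{logf}
\log f_{a,m}=\delta_{ap}\,\cD G^p_{ms}.
\end{equation}
If $F$ is bounded and holomorphic near the real line, in a strip, then \eqref{us} gives
$\cD F\to2\pi\beta(F+\lambda F')$ uniformly on $\mathbb R$ as $M\to\infty$.

\subsection{Zero-free strips and asymptotic behaviour}

\begin{lemma}\label{zero}
The maps $\Phi_{a,m}(z)$ have a common eigenvector $Z\ge0$ whose eigenvalues
$\Lambda_{a,m}(z)$ satisfy $\Lambda_{p,s}(0)=\varrho_M$. Each $\Lambda_{a,m}$ is positive on
$\mathbb R$ and has no zero in $\mathcal S_a$. For fixed $M$, uniformly on $\mathcal S_a$,
\begin{equation}\label{growth}
\log|\Lambda_{a,m}(z)|=m\,\omega_a(\mu)+O(\log m)\qquad(m\to\infty).
\end{equation}
\end{lemma}

\begin{proof}
For real $x$ we have $\bar T(x)^{-1}=T(x)^\dagger$. So $\Phi_{a,m}(x)$ is completely
positive and preserves the cone of matrices $Z\ge0$. By the Perron--Frobenius theorem for
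cones \cite{BP}, the eigenspace of $\Phi_{p,s}(0)$ for $\varrho_M$ meets this cone
non-trivially. Among its invariant subspaces that do so, take one of least dimension. Each
$\Phi_{a,m}(x)$ has an eigenvector $\ge0$ in it, and by commutativity and minimality acts on
it as a scalar. This gives $Z$. Since $T(x)$ is invertible, $\tr\Phi_{a,m}(x)Z>0$, so
$\Lambda_{a,m}(x)>0$. By rationality $Z$ is an eigenvector for all complex $z$, and
$\Lambda_{a,m}(\bar z)=\overline{\Lambda_{a,m}(z)}$.

Let $z=x+\ii y$ with $|y|<d_a/2$, and let $\Theta=\check R_{VV}(2\ii y)$, which is positive
by \eqref{pos}. On two copies of $V$ put
\[
U=\Theta^{1/2}T_1(z)T_2(\bar z)\Theta^{-1/2},\qquad
\bar U=\Theta^{1/2}\bar T_1(z)\bar T_2(\bar z)\Theta^{-1/2}.
\]
The Yang--Baxter relation
$\Theta\,\bar T_1(z)\bar T_2(\bar z)=\bar T_1(\bar z)\bar T_2(z)\,\Theta$ gives
$U^\dagger=\bar U^{-1}$. As $\Theta$ commutes with $e^\mu$ on $V\otimes V$,
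\[
|\Lambda_{a,m}(z)|^2Z=\Phi_{a,m}(z)\Phi_{a,m}(\bar z)Z
=\tr_{V\otimes V}\{e^{\mu/2}\,U(1\otimes Z)U^\dagger e^{\mu/2}\}.
\]
The right side has positive trace, so $\Lambda_{a,m}(z)\ne0$.

On the boundary of the strip we use \eqref{fus}. Its first term is positive. Its second
term is non-negative, because the non-real arguments come in conjugate pairs. Hence
$|\Lambda_{a,m}(x+\ii d_a/2)|^2>0$. The estimate \eqref{growth} is proved in Appendix C.
\end{proof}

\section{Nonlinear integral equations}

Call $\sigma=(a,m)$, $m\ge1$, a \emph{node} of \emph{height} $y_\sigma=md_a$. The nodes of
equal height form a \emph{row}. We work with families $\psi=(\psi_{a,m})$, where
$\psi_{a,m}$ is real, bounded and continuous on $\mathcal S_a$, harmonic inside, and
invariant under $z\mapsto\bar z$. Such a function is the Poisson integral of its boundary
values. Put $\psi_{a,0}=0$. For real $x$ define
\begin{align*}
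(K\psi)_{a,m}(x)&=2\psi_{a,m}(x+\tfrac{\ii d_a}2)-\psi_{a,m+1}(x)-\psi_{a,m-1}(x),\\
(C\psi)_{a,m}(x)&=2\psi_{a,m}(x+\tfrac{\ii d_a}2)-(\cN\psi)_{a,m}(x),
\end{align*}
where $(\cN\psi)_{a,m}(x)$ is the sum of $\psi_{b,n}(z)$ over the factors $W^{(b)}_n(z)$ of
$S^{(a)}_m(x)$.

\subsection{Ground-state densities}

In Fourier space the inverse of $K$ is $\delta_{ab}\hat G^a_{mn}$. On a row of integer
height, $C$ acts by the deformed Cartan matrix
\[
C_{ab}(k)=\frac{\sinh((\alpha_a,\alpha_b)k/2)}{\sinh(d_ak/2)} .
\]
For $\sigma=(a,m)$, $\tau=(b,n)$ and $k>0$, the kernel $A=CK^{-1}$ is
\begin{equation}\label{A}
\hat A_{\sigma\tau}(k)=
\frac{\sinh((\alpha_a,\alpha_b)k/2)}{\sinh(d_ak/2)\sinh(d_bk/2)}\,
e^{-\max(y_\sigma,y_\tau)k/2}\sinh\big(\min(y_\sigma,y_\tau)k/2\big).
\end{equation}
To see this, note that $\hat G^b_{n'n}$ equals the last two factors, taken at height
$y=n'd_b$ and divided by $\sinh(d_bk/2)$. Between consecutive heights of the vertex $b$
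these factors are a combination of $e^{\pm yk/2}$, and the shifts in $S^{(a)}_m$
interpolate such functions exactly.

Thus $A$ is symmetric and even in $k$. By \eqref{GD} we also have $A=1+B$, where
$B_{\sigma\tau}$ is a sum, with bounded coefficients, of $O(n)$ Poisson kernels
$\kappa/\pi(x^2+\kappa^2)$ with $\kappa\ge1/(2\nu)$.

We now define the densities $\rho_\sigma$. If $W$ is perfect, put
$\hat\rho_{a,\nu_a\ell}=C(k)^{-1}_{pa}$ and call these nodes \emph{slow}. If $W$ is not
perfect, let $C^\circ(k)$ be the block of $C(k)$ on the short vertices. Let $a_0$ (short)
and $b_0$ (long) be the ends of the multiple edge, and let
$[l]=\sinh(lk/2\nu)/\sinh(k/2\nu)$. Put
\begin{equation}\label{rho}
\begin{aligned}
\text{fast nodes:}\quad&\hat\rho_{a,s}=C^\circ(k)^{-1}_{pa}\qquad(a\text{ short}),\\
\text{slow nodes:}\quad&\hat\rho_{a,\nu_a\ell}=[j]\,C^\circ(k)^{-1}_{pa_0}\,C(k)^{-1}_{b_0a},\\
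&\hat\rho_{a,\nu_a(\ell-1)}=[\nu-j]\,C^\circ(k)^{-1}_{pa_0}\,C(k)^{-1}_{b_0a},
\end{aligned}
\end{equation}
the last line being omitted if $\ell=1$. All other $\rho_\sigma$ vanish. On the fast row,
\[
(C\psi)_{a,s}=\sum_{b\ \rm short}C^\circ_{ab}\psi_{b,s}
-\delta_{aa_0}\big([\nu-j]\psi_{b_0,\ell-1}+[j]\psi_{b_0,\ell}\big).
\]
It follows that, in both cases and for every family $\psi$,
\begin{equation}\label{dual}
\sum_\sigma\rho_\sigma*(C\psi)_\sigma=\psi_{p,s}\qquad\text{on }\mathbb R .
\end{equation}
Indeed, both sides are convolutions of the boundary values with integrable kernels that
have the same Fourier transform. Write $v_\sigma=\vs$ or $\vf$ according to the type of
the node, and note that $\vs<\vf$. The next lemma is proved in Appendix D.

\begin{lemma}\label{dens}
At each slow or fast node, $\hat\rho_\sigma(k)=O(e^{-d_p|k|/2})$, and $\rho_\sigma$ is even
and strictly positive. There is $\gamma_\sigma>0$ such that
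$\rho_\sigma^{(n)}(x)\sim\gamma_\sigma(-v_\sigma)^ne^{-v_\sigma x}$ as $x\to+\infty$, for
$n=0,1,2$.
\end{lemma}

Let $\phi=K^{-1}\rho$, that is, $\phi_{a,m}=\sum_nG^a_{mn}*\rho_{a,n}$. This function is
even and holomorphic in a strip wider than $\mathcal S_a$, where it is bounded uniformly
in $m$. The symmetry of $A$ and \eqref{dual} give
\begin{equation}\label{phi}
K\phi=\rho,\qquad (C\phi)_{a,m}=(A\rho)_{a,m}=\delta_{ap}G^p_{ms}.
\end{equation}
The constants of Theorem~\ref{main} are
\[
e_0=-2\pi\phi_{p,s}(0),\qquad
1/\lambda_0=\sup|\rho_\sigma'(x)|/\rho_\sigma(x),
\]
the supremum being over $x\in\mathbb R$ and the slow and fast nodes. It is finite by
Lemma~\ref{dens}.

\subsection{Maximum principle and the Trotter limit}

By Lemma~\ref{zero}, $\psi^M_\sigma=\log|\Lambda_\sigma|-\Re\cD\phi_\sigma$ is a family of
the above kind. Equations \eqref{fus}, \eqref{logf} and \eqref{phi} show that it solves
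\begin{equation}\label{eq}
2\psi_{a,m}(x+\tfrac{\ii d_a}2)=
\log\Big(e^{-E_{a,m}(x)+\psi_{a,m+1}(x)+\psi_{a,m-1}(x)}+e^{(\cN\psi)_{a,m}(x)}\Big)
\end{equation}
with the source $E=\cD\rho$, which vanishes above height $\ell$. We call $\psi$ a
subsolution or a supersolution if \eqref{eq} holds with $\le$ or with $\ge$.

\begin{lemma}\label{max}
Let $\delta_{a,m}\ge0$ be numbers with $\delta_{a,0}=0$ and $\delta_{a,m}=o(m)$. Suppose
that, for some $\epsilon\ge0$ and all nodes,
\[
2\delta_{a,m}\le\max\big\{\delta_{a,m+1}+\delta_{a,m-1}+\epsilon\,1_{md_a\le\ell},\
(\cN\delta)_{a,m}\big\}.
\]
Then $\delta_{a,m}\le C_0\epsilon$, where $C_0$ depends only on $\g$ and $\ell$.
\end{lemma}

\begin{proof}
Choose $w_a>0$ with $\sum_bC_{ab}(0)w_b=1$. For $\epsilon'>0$ put
$\delta'_{a,m}=w_aF(md_a)$, where $F(y)=\epsilon'y+(C_1\epsilon+\epsilon')(1-e^{-y})$. On
constants, $\cN$ acts by $-C_{ab}(0)$, $b\ne a$, with linear interpolation in the height.
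Since $F$ is concave and positive, $2\delta'>\cN\delta'$. Since $F$ is strictly concave,
$2\delta'_{a,m}>\delta'_{a,m+1}+\delta'_{a,m-1}+\epsilon\,1_{md_a\le\ell}$ for a suitable
$C_1$. The ratio $\delta/\delta'$ tends to zero as $m\to\infty$, so it attains its maximum.
If the maximum exceeded $1$, the hypothesis would fail at that node. Hence
$\delta\le\delta'$, and we let $\epsilon'\to0$.
\end{proof}

This gives a \emph{comparison principle}. Let $\psi$ be a subsolution for $E$ and $\psi'$ a
supersolution for $E'$. Suppose that both sources vanish above height $\ell$, that
$E'-E\le\epsilon$, and that $\sup|\psi_{a,m}-\psi'_{a,m}|=o(m)$. Then
\begin{equation}\label{comp}
\psi\le\psi'+C_0\epsilon .
\end{equation}
For the proof, apply Lemma~\ref{max} to
$\delta_\sigma=\sup_{\mathcal S_a}(\psi_\sigma-\psi'_\sigma)_+$. This supremum can be taken
over the boundary of the strip, where \eqref{eq} applies.

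The sources $\cD\rho$ converge uniformly to
\begin{equation}\label{E}
E_\sigma=2\pi\beta(\rho_\sigma+\lambda\rho_\sigma').
\end{equation}
By \eqref{growth} and \eqref{comp}, the families $\psi^M$ converge uniformly to a solution
$\psi$ of \eqref{eq} with this source, and $\psi_{a,m}=m\omega_a(\mu)+O(\log m)$. From now
on $\psi$ and $E$ denote these limits, and we put $L=C\psi$ and $\eta=K\psi$. Then
\eqref{eq} reads
\begin{equation}\label{eq2}
e^{-L_\sigma}+e^{-\eta_\sigma-E_\sigma}=1 .
\end{equation}
Lemma~\ref{trot}, the evenness of $\phi$ and $\rho$, and \eqref{dual} give
\begin{equation}\label{press}
P=-\beta e_0+\psi_{p,s}(0)=-\beta e_0+\sum_\sigma\int\rho_\sigma(x)L_\sigma(x)\,dx .
\end{equation}

Now let $|\lambda|<\lambda_0$, so that $E\ge0$. The characters satisfy the $Q$-system, which
is the trace of \eqref{Tsys}. So the constants $\overline q_{a,m}=\log\chi_{a,m}$ solve
\eqref{eq} for $E=0$, and they are a supersolution. The constants
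$\underline q_{a,m}=\overline q_{a,(m-\nu_a\ell)_+}$ are a subsolution: the inequality is
obvious up to height $\ell$, and above that height it is the $Q$-system. Both families are
$m\omega_a(\mu)+O(\log m)$, by the polynomial growth of the dimensions. Hence
\begin{equation}\label{sand}
\underline q_\sigma\le\psi_\sigma\le\overline q_\sigma\qquad\text{for all }\beta .
\end{equation}
In particular, at the finitely many slow and fast nodes and uniformly in $\beta$ and $x$,
\begin{equation}\label{small}
0<L_\sigma\le{\rm const}\cdot e^{-E_\sigma},\qquad
E_\sigma\asymp\beta e^{-v_\sigma|x|},\qquad |E'_\sigma|\le{\rm const}\cdot E_\sigma .
\end{equation}

\section{Low-temperature limit}

\subsection{Plateaus}

Let $F$ be one of three sets of \emph{frozen} nodes: the empty set, the set $F_{\rm s}$ of
slow nodes, or the set $F_{\rm sf}$ of slow and fast nodes. Consider \eqref{eq} for
constants, with $e^{-E_\sigma}=0$ on $F$ and $e^{-E_\sigma}=1$ elsewhere. Its right side is
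monotone. Iteration starting from $\overline q$ therefore decreases to a solution $q^F$
between $\underline q$ and $\overline q$. Clearly $q^\emptyset=\overline q$.

At frozen nodes $Cq^F=0$. Since $C(0)$ and $C^\circ(0)$ are invertible, $q^F$ vanishes
first on the slow rows and then, if it is frozen, on the fast row. For $F\neq\emptyset$ the
system thus splits into blocks. Above height $\ell$ we have $q^F=\underline q$, by
\eqref{comp}. Between frozen rows, $e^{q^F}$ is a positive solution of a restricted
$Q$-system, with boundary values $1$.

\begin{lemma}\label{plat}
Let $\beta\to\infty$ along a sequence. Suppose that, for every fixed $x$,
$E_\sigma(x_\beta+x)$ tends to $\infty$ on $F$ and to $0$ elsewhere. Then
$\psi_\sigma(x_\beta+z)\to q^F_\sigma$ for all $\sigma=(a,m)$ and $z\in\mathcal S_a$.
\end{lemma}

\begin{proof}
Put $\delta_\sigma=\sup_z\limsup_\beta|\psi_\sigma(x_\beta+z)-q^F_\sigma|$. This is
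$O(\log m)$ by \eqref{sand}. By the Poisson formula and Fatou's lemma, the supremum can be
taken over the boundary of the strip. There \eqref{eq} gives the hypothesis of
Lemma~\ref{max} with $\epsilon=0$.
\end{proof}

Let $\cL(z)=-\frac12\int_0^z\big(\frac{\log(1-y)}y+\frac{\log y}{1-y}\big)dy$ be the Rogers
dilogarithm, so that $\cL(1)=\pi^2/6$. We use the following identity. If $q$ is real,
vanishes at heights $0$ and $k$, and solves the constant equation \eqref{eq} with $E=0$ in
between, then
\begin{equation}\label{dilog}
\frac6{\pi^2}\sum_{0<y_\sigma<k}\cL\big(e^{-(Cq)_\sigma}\big)=c(\g,k)-r .
\end{equation}
For $k\ge2$ this is the theorem of Nakanishi \cite{Nkn} and of Inoue, Iyama, Keller, Kuniba
and Nakanishi \cite{IIKKN}, applied to the positive solution $e^{Kq-Cq}$ of the constant
$Y$-system. For $k=1$ and $\nu=1$ both sides vanish. For $k=1$ and $\nu>1$ the system is
that of $\mathfrak{sl}_{r'+1}$ at level $\nu$, and one checks in the four types that
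$c(\g,1)-r=c(\mathfrak{sl}_{r'+1},\nu)-r'$.

\subsection{A conservation law}

Assume now that $\mu$ is regular, so that $\zeta_{a,m}=m\,\alpha_a(\mu)$ is positive. The
operator $C$ takes the family $m\omega_a(\mu)$ to $\zeta$. Therefore
$C\overline q=\zeta+O(\log m)$, and by the $Q$-system $K\overline q$ decays exponentially
in $m$. Consequently $\overline q_{a,m}-m\omega_a(\mu)$ converges exponentially fast. With
\eqref{sand} and \eqref{eq2} we obtain, for some $\gamma>0$ and uniformly in $\beta$ and
$x$,
\begin{equation}\label{tail}
\psi_{a,m}=m\omega_a(\mu)+O(1),\qquad L=\zeta+O(1),\qquad \eta_{a,m}=O(e^{-\gamma m}).
\end{equation}
The family $\psi_{a,m}-m\omega_a(\mu)-\sum_nG^a_{mn}*\eta_{a,n}$ is uniformly bounded and is
annihilated by $K$. Its sup norms form a bounded convex sequence in $m$ that starts at $0$,
so it vanishes. Applying $C$ gives
\begin{equation}\label{green}
L=\zeta+\eta+B\eta .
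\end{equation}

Equation \eqref{eq} expresses boundary values through interior values, so $L$ and $\eta$
are smooth. At each node \eqref{eq2} implies
$-2\frac{d}{dx}\cL(e^{-L})=(\eta+E)L'-L(\eta+E)'$. Inserting \eqref{green}, we find
\begin{equation}\label{local}
-LE'=\frac d{dx}\Big[-\cL(e^{-L})+\tfrac12\zeta\eta+\tfrac12\eta\,B\eta-\tfrac12EL\Big]
-\eta\,(B\eta)' .
\end{equation}
Define
\[
\Gamma(x)=\sum_{\sigma,\tau}\int_{x'<x}\int_{x''>x}
\eta_\sigma(x')\,B'_{\sigma\tau}(x'-x'')\,\eta_\tau(x'')\,dx''dx' .
\]
A Poisson kernel $\Pi$ has $\int|x\,\Pi'(x)|\,dx=1$. So by \eqref{tail} the sums and
integrals converge absolutely, with a bound independent of $\beta$ and $x$. Since $B$ is
symmetric and even, $\Gamma'=\sum_\sigma\eta_\sigma(B\eta)'_\sigma$. Let $\cV(x)$ be the
sum over all nodes of the bracket in \eqref{local}, minus $\Gamma(x)$. Integrating
\eqref{local} and summing over the nodes gives
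\begin{equation}\label{cons}
-\sum_\sigma\int_{x_1}^{x_2}L_\sigma E'_\sigma\,dx=\cV(x_2)-\cV(x_1).
\end{equation}

For constant $\eta$ one has $\Gamma=\frac12\sum_\sigma\eta_\sigma(B\eta)_\sigma$. In the
situation of Lemma~\ref{plat}, $E_\sigma L_\sigma\to0$ at $x_\beta$ by \eqref{small}.
Dominated convergence then gives
\begin{equation}
\cV(x_\beta)\to\cV^F=\sum_\sigma\Big[-\cL\big(e^{-(Cq^F)_\sigma}\big)
+\tfrac12\zeta_\sigma(Kq^F)_\sigma\Big].
\end{equation}

We claim that
\begin{equation}\label{jumps}
\cV^\emptyset-\cV^{F_{\rm s}}=\frac{\pi^2}6\cs+\frac\ell2(\mu,\mu),\qquad
\cV^{F_{\rm s}}-\cV^{F_{\rm sf}}=\frac{\pi^2}6\cf .
\end{equation}
Consider first the dilogarithms. Above height $\ell$, $q^{F_{\rm s}}$ is a shifted copy of
$q^\emptyset$, so the infinite sums cancel. Each frozen node contributes $\pi^2/6$. By
\eqref{dilog}, a block of level $k$ together with the frozen row on top of it contributes
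$\frac{\pi^2}6c(\g,k)$. In the perfect case there is one block, of level $\ell$. Otherwise
the levels are $\ell-1$ and $1$. This gives $\cs$.

Freezing the fast row replaces the upper block, which is of type $\mathfrak{sl}_{r'+1}$ and
level $\nu$, by two blocks of levels $j$ and $\nu-j$ and by $r'$ frozen nodes. By
\eqref{dilog} for $\mathfrak{sl}_{r'+1}$, this gives $\cf$.

Finally, summation by parts gives
\[
\sum_{m\ge1}m\,(Kq^F)_{a,m}=\lim_{m\to\infty}\big(q^F_{a,m}-m\omega_a(\mu)\big).
\]
This limit is the same for $F_{\rm s}$ and $F_{\rm sf}$, and it is larger by
$\nu_a\ell\,\omega_a(\mu)$ for $F=\emptyset$. Since
$\sum_a\nu_a\alpha_a(\mu)\omega_a(\mu)=(\mu,\mu)$, the claim follows.

\subsection{Proof of Theorem \ref{main}}

Let $\mu$ be regular and dominant. Choose $\vartheta$ with $1/\vf<\vartheta<1/\vs$; in the
perfect case choose any $0<\vartheta<1/\vs$ and ignore the statements about fast nodes. Put
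$x_1=\vartheta\log\beta$ and $x_2=(2/\vs)\log\beta$. By \eqref{small}, Lemma~\ref{plat}
applies at the points $0$, $x_1$, $x_2$, with $F=F_{\rm sf}$, $F_{\rm s}$, $\emptyset$
respectively.

Again by \eqref{small}, the integrals of $\beta\rho_\sigma L_\sigma$ and of
$|E'_\sigma|L_\sigma$ tend to zero
\begin{itemize}
\item over any fixed interval $[0,X]$, for all nodes;
\item over $[0,x_1]$ and over $[x_2,\infty)$, for the slow nodes;
\item over $[x_1,\infty)$, for the fast nodes.
\end{itemize}
By Lemma~\ref{dens} and \eqref{E}, the ratio $-E'_\sigma/(2\pi\beta\rho_\sigma)$ does not
depend on $\beta$ and tends to $v_\sigma(1-\lambda v_\sigma)>0$ as $x\to+\infty$. Apply
\eqref{cons} on $[0,x_1]$ and on $[x_1,x_2]$, use $\rho_\sigma L_\sigma\ge0$, and let first
$\beta$ and then $X$ tend to infinity. We get
\begin{align*}
2\pi\beta\sum_{\sigma\ \rm fast}\int_0^\infty\rho_\sigma L_\sigma\,dx&\longrightarrow
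\frac{\cV^{F_{\rm s}}-\cV^{F_{\rm sf}}}{\vf(1-\lambda\vf)},\\
2\pi\beta\sum_{\sigma\ \rm slow}\int_0^\infty\rho_\sigma L_\sigma\,dx&\longrightarrow
\frac{\cV^\emptyset-\cV^{F_{\rm s}}}{\vs(1-\lambda\vs)} .
\end{align*}
The reflection $x\mapsto-x$ reverses the sign of $\lambda$ and gives the integrals over
$x<0$. Adding the four terms and using \eqref{press} and \eqref{jumps}, we obtain
\eqref{result}.

It remains to remove the regularity of $\mu$. The functions $\beta(P+\beta e_0)$ are convex
and Weyl invariant in $\mu$. They converge on the dense set of regular elements to a
continuous function, so they converge to it everywhere. \qed

\section{Results for the $G_2$ chain}

Let $\alpha_1$ be the short root of $G_2$ and $W=W^{(1)}_1$ the seven-dimensional module.
Then $h^\vee=4$, $\nu=3$ and $r'=\ell=j=1$. The only fast density is $3/(2\cosh3\pi x)$. By
\eqref{rho} and Appendix D the slow densities are its convolutions with positive functions.
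So $\lambda_0=1/\vf$.

Our $R(x)$ is, up to a scalar, the $R$-matrix of \cite{Li} at $u=-3\ii x$. The two-site
Hamiltonian used there is, up to a constant,
\[
\tfrac13h=-2P^{(14)}-\tfrac12P^{(7)}-\tfrac73P^{(1)},
\]
where $P^{(d)}$ projects on the $d$-dimensional summand of $W\otimes W$. In that
normalization $\vs=\pi/6$ and $\vf=\pi$, and Theorem~\ref{main} reads, for
$|\lambda|<1/\pi$,
\begin{equation}\label{G2}
P=-\beta e_0+\frac1\beta\left[\frac{\frac{14}5+\frac3{\pi^2}(\mu,\mu)}{1-\pi^2\lambda^2/36}
+\frac{\frac7{60}}{1-\pi^2\lambda^2}\right]+o\Big(\frac1\beta\Big).
\end{equation}
At $\lambda=\mu=0$ this is \eqref{intro}. It holds equally for the open chain of \cite{Li}
whenever the boundary terms are Hermitian.

No single conformal theory has this pressure, and no product of two $c=1$ theories has it,
whatever their velocities. Already at $\lambda=\mu=0$, the coefficient $35/12$ differs from
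the value $14/5$ given by $(G_2)_1$ with velocity $\pi/6$, and from the value $7/6$ given
by two $c=1$ theories with velocities $\pi/6$ and $\pi$.

The theorem also suggests why the ground-state energy was misleading. (This paragraph is
an interpretation and is not proved here.) Two conformal sectors would give the finite-size
correction $-\pi(\cs\vs+\cf\vf)/6N$. By a numerical coincidence,
\[
\cs\vs+\cf\vf=\tfrac{7\pi}6=\vs+\vf=7\vs .
\]
So this correction cannot distinguish our values from $c=1+1$, and it accounts for the
estimate $7.01$ of \cite{LQSL}, which used the slow velocity. The total $\cs+\cf=7/2$ is
the central charge of $SO(7)_1$. The factorization of $SO(7)_1$ into $(G_2)_1$ and the
tricritical Ising model is the one used by Hu and Kane \cite{HK}.

The quantum dimensions $\frac{1+\sqrt5}2$ and $\sqrt2$ of these two theories also appear in
the lattice model. Take, in the normalization of section 3, a chain of $N$ cells
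$W\otimes V$ with $V=W^{(1)}_m$; alternating chains of this kind were studied for
$\mathfrak{sl}_2$ in \cite{dVMN}. For real $\theta$ put
\[
t(u)=\tr_0\prod_{k=1}^NR_{W_k0}(u)R_{V_k0}(u+\theta),\qquad H_\theta=\ii\,t(0)^{-1}t'(0).
\]
This Hamiltonian is Hermitian and of finite range. Let $P_\theta$ be its pressure per cell,
with no field, and let $e(\theta)=e_0-2\pi\phi_{1,m}(\theta)$.

\begin{theorem}\label{fib}
Let $\beta\to\infty$. If $m=1$ and $\theta=\vartheta\log\beta$ with
$1/\vf<\vartheta<1/\vs$, then $P_\theta+\beta e(\theta)\to\log\frac{1+\sqrt5}2$. If $m=2$
and $\theta$ is fixed, then $P_\theta+\beta e(\theta)\to\log\sqrt2$.
\end{theorem}

\begin{proof}
The operator $t(0)$ is a product of a shift and unitary two-site matrices. The argument of
Appendix B applies with $\lambda=0$, since the $N$ sites $W$ still supply the small factor
in \eqref{inv}. It shows that $P_\theta$ is the limit of the logarithm of the spectral
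radius of $\Phi_{1,1}(0)\Phi_{1,m}(\theta)$. In Lemma~\ref{zero} choose $Z$ for this
product. By \eqref{comp} the limit $\psi$ is unchanged, so
\[
P_\theta+\beta e(\theta)=\psi_{1,1}(0)+\psi_{1,m}(\theta).
\]
By Lemma~\ref{plat} the first term tends to $0$, and the second tends to
$q^{F_{\rm s}}_{1,1}$ or to $q^{F_{\rm sf}}_{1,2}$ in the two cases. Write
$X_m=e^{q_{1,m}}$. For $F_{\rm s}$ the equations are $X_1^2=X_2+1$ and $X_2^2=X_1+1$, so
$X_1=\frac{1+\sqrt5}2$. For $F_{\rm sf}$ the equation is $X_2^2=2$.
\end{proof}

\section{Conclusions}

We have obtained the leading low-temperature pressure of every rational
Kirillov--Reshetikhin chain. Each non-perfect chain has a slow sector that carries the
symmetry and a fast neutral sector with a coset central charge. For the $G_2$ chain these
have the thermodynamics of $(G_2)_1$ and of the tricritical Ising model, and integrable
impurities carry the entropy of a Fibonacci anyon between the two energy scales.

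Our results are thermodynamic. We have not constructed the scaling limit of the fields or
of the finite-size spectrum, and we have not computed the boundary free energy of the open
chain. These are the natural next questions.

\appendix
\section*{Appendix A: Proofs of the properties of the KR modules}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{Appendix A.1: Proof of Lemma \ref{irr}}

We follow the $q$-character argument of Frenkel and Mukhin \cite{FM}. Let $V=W^{(a)}_m$ and
$V'=W^{(b)}_n$. Call a tensor product \emph{cocyclic} if each non-zero submodule contains
its top vector.

If $V(x)\otimes V'$ is not cocyclic, it contains a Yangian highest-weight vector of lower
weight, whose monomial is dominant. By the triangularity of the coproduct, this monomial is
the highest monomial of one factor times a non-highest monomial of the other. Which factor
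is which depends only on conventions.

Measure spectral parameters along the imaginary axis from the centre of a string. The
highest monomial of $W^{(a)}_m$ ends at $(m-1)d_a/2$. Every other monomial is
right-negative, with a negative variable at $(m+1)d_a/2$ or beyond \cite[\S4]{Her}. For the
product to be dominant, this negative variable must be cancelled by the highest monomial of
the other factor. This forces
\[
2\varepsilon\Im x\ge d_a+d_b+\varepsilon'(nd_b-md_a),
\]
with signs $\varepsilon,\varepsilon'$ fixed by the conventions.

The automorphism $\iota$ takes $V(x)\otimes V'$ to a shift of $V'(x)\otimes V$, which is
then not cocyclic either. So the same inequality holds with $V$ and $V'$ exchanged, and
$2|\Im x|\ge d_a+d_b+|md_a-nd_b|$. Under the hypothesis of the lemma, both
$V(x)\otimes V'$ and its Hermitian dual $V(\bar x)\otimes V'$ are therefore cocyclic. Hence
the top vector generates $V(x)\otimes V'$ and lies in every non-zero submodule. \qed

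\subsection*{Appendix A.2: Proof of Lemma \ref{uni}}

Each $W^{(a)}_m$ is isomorphic to its Hermitian dual. So it has a non-degenerate invariant
Hermitian form, unique up to a real factor, and we must show that this form is definite. We
adapt the classical argument for the ends of complementary series.

Suppose that $V=W^{(a)}_m$ is unitary. Then \eqref{reg}--\eqref{pos} hold for $V'=V$. For
$|y|<d_a/2$, the matrix $\check R_{VV}(2\ii y)$ intertwines $V(\ii y)\otimes V(-\ii y)$ with
its Hermitian dual, so it defines a positive invariant form. Conjugating by its square
root, we obtain unitary representations of $Y$ on a fixed Hilbert space.

The Hermitian generators of these representations have bounded eigenvalues, hence bounded
norms. A subsequence therefore converges, as $y\to d_a/2$, to a unitary representation. It
has the same traces as $V(\ii d_a/2)\otimes V(-\ii d_a/2)$, and so the same composition
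factors. By \eqref{Tsys}, $W^{(a)}_{m+1}\otimes W^{(a)}_{m-1}$ and $S^{(a)}_m(0)$ are
unitary.

If an irreducible tensor product of modules $W^{(b)}_n$ is unitary, its form is the product
of the forms of the factors, and each of these is definite. So unitarity passes from
$W^{(a)}_m$ to $W^{(a)}_{m+1}$. Through $S^{(a)}_1(0)$ it also passes from $W^{(a)}_1$ to
$W^{(b)}_1$, for each neighbour $b$ with $d_b\ge d_a$. It is thus enough to find one unitary
$W^{(a)}_1$ with $d_a$ minimal.

Outside type $E_8$ there is such a module that is irreducible under $\g$ \cite{Dri,CP}, and
its form is definite for that reason. One can take the vector representation in types
$A,C,D$, the spinor in type $B$, and the modules of dimensions $27,56,26,7$ for
$E_6,E_7,F_4,G_2$.

For $E_8$ take $W^{(a)}_1=\g\oplus\mathbb Ce$ \cite{Dri,CP}. By equivariance we may write
$J(X)e=X$ and $J(X)X'=c\,(X,X')e$. For real Cartan elements $X$ we have
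$\langle X,X\rangle=c\,(X,X)\langle e,e\rangle$, so we need $c>0$. The elements
$J(X)-\ii v(X)$ commute with each other, where, up to terms quadratic in the Cartan
subalgebra \cite{GNW},
\[
v(X)=\tfrac14\sum_{\alpha>0}\alpha(X)\{X_\alpha,X_{-\alpha}\},\qquad(X_\alpha,X_{-\alpha})=1 .
\]
Applying $\iota$ and adding, we get $[J(X),J(X')]=[v(X),v(X')]$. On the Cartan subalgebra,
$v(X)X'=\frac12\sum_{\alpha>0}\alpha(X)\alpha(X')\alpha$. Take an orthonormal basis $X_k$,
apply the relation for $X_k,X_l$ to $X_l$, pair with $X_k$, and sum over $k,l$. The result
is
\[
56\,c=\Big|\sum_{\alpha>0}\alpha\Big|^2-\tfrac14\sum_{\alpha,\alpha'>0}(\alpha,\alpha')^3
=2480-\tfrac14(2480+6\cdot120)=1680 .
\]
Hence $c=30>0$. \qed

\section*{Appendix B: Proof of Lemma \ref{trot}}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

Reordering the $R$-matrices of an $N\times M$ lattice gives
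\begin{equation}\label{cross}
\operatorname{Tr}\Phi_{p,s}(0)^N
=\tr\Big\{e^\mu\prod_{k=1}^Mt(u_k)\,\Big(\prod_{k=1}^Mt(u_k)\Big)^\dagger\Big\}.
\end{equation}
By \eqref{unit}, $t(\bar u)^\dagger=\tr_0R_{N0}(u)^{-1}\cdots R_{10}(u)^{-1}$. This is the
transfer matrix whose auxiliary module is the dual of $W$, so it commutes with all $t(v)$.
Hence the $t(u)$ and $\mu$ have a common orthonormal eigenbasis.

From \eqref{reg}, $\check R(u)=1-\ii uh-\frac12u^2h^2+O(u^3)$. Moving the permutations to
the left in $t(u)$, we see that $t(0)$ is the shift and that, for $N\ge3$,
\begin{equation}\label{exp}
\log\big(t(0)^{-1}t(u)\big)=-\ii uH+\tfrac{\ii}2u^2Q+O(u^3).
\end{equation}
We need a bound on the remainder that is linear in $N$.

The product $t(u)t(\bar u)^\dagger$ is a transfer matrix with auxiliary space
$\operatorname{End}W$ and local operator $Z_0\mapsto R_{n0}(u)Z_0R_{n0}(u)^{-1}$. This
operator fixes $1_0$. At $u=0$ it takes every $Z_0$ to $Z_n\otimes1_0$. So it is block
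triangular, with diagonal blocks $1$ and $O(u)$, and
\begin{equation}\label{inv}
\|t(u)t(\bar u)^\dagger-1\|\le(\dim W)^2\,({\rm const}\cdot|u|)^N
\end{equation}
for small $u$. Consequently there is a disc $|u|\le u_0$, independent of $N$, in which no
eigenvalue $\xi(u)$ of $t(u)$ vanishes when $N$ is large. In this disc
$\log|\xi(u)|\le{\rm const}\cdot N$, and $|\xi(0)|=1$. By the Borel--Carath\'eodory
inequality, the remainder in \eqref{exp} is $O(N|u|^3)$ on every eigenvector, for
$|u|\le u_0/2$.

Together with \eqref{us} and \eqref{cross}, this gives
\[
\frac1N\log\operatorname{Tr}\Phi_{p,s}(0)^N
=\frac1N\log\tr\,e^{-\beta(H-\lambda Q)+\mu}+O(M^{-1/2}),
\]
uniformly for large $N$. The upper limit of the left side as $N\to\infty$ is
$\log\varrho_M$. \qed

\section*{Appendix C: Proof of (\ref{growth})}

Let $V=W^{(a)}_m$ with $m$ large. It is the top subquotient of a tensor product of $m$
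shifted copies of $W^{(a)}_1$. So $R_{VW}(z)^{\pm1}$ has a common denominator of degree
$O(m)$. By Lemma~\ref{irr}, all its poles $z_l$ are at distance at least
${\rm const}\cdot m$ from the real axis. On that axis the matrix is unitary. Multiply it by
the Blaschke product of the poles in one half-plane and apply the maximum principle. For
$|\Im z|\le1$ this gives
\[
\|R_{VW}(z)^{\pm1}\|\le\prod_l\frac{|z-\bar z_l|}{|z-z_l|}\le\big(1+O(1/m)\big)^{O(m)}=O(1),
\]
where the product is over the poles in the half-plane of $z$. So, for fixed $M$, the
matrices $T(z)^{\pm1}$ and $\bar T(z)^{\pm1}$ are bounded on $\mathcal S_a$ uniformly in
$m$. From \eqref{QTM} we get the upper bound
$|\Lambda_{a,m}(z)|\le{\rm const}\cdot\dim V\,e^{m\omega_a(\mu)}$.

For the lower bound let $x$ be real. Since $T(x)$ commutes with
$e^{\mu/2}\otimes e^{\mu/2}$,
\[
\Lambda_{a,m}(x)\tr(e^\mu Z)=\tr\{T(x)^\dagger T(x)\,(e^\mu\otimes e^{\mu/2}Ze^{\mu/2})\}
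\ge\|T(x)^{-1}\|^{-2}\chi_{a,m}\tr(e^\mu Z).
\]
Hence $\Lambda_{a,m}(x)\ge{\rm const}\cdot e^{m\omega_a(\mu)}$. By \eqref{fus},
$|\Lambda_{a,m}(x+\ii d_a/2)|^2\ge\Lambda_{a,m+1}(x)\Lambda_{a,m-1}(x)$. So a bound of the
same form holds on the boundary of $\mathcal S_a$. It holds inside because
$\log|\Lambda_{a,m}|$ is bounded and harmonic. \qed

\section*{Appendix D: Proof of Lemma \ref{dens}}

Write $C(k)=(1-\hat I(k))\operatorname{diag}(2\cosh\frac{d_bk}2)$. For neighbours $a,b$ the
entry $\hat I_{ab}$ is a sum of terms $\cosh(yk)/2\cosh(d_bk/2)$ with $|y|<d_b/2$. Each such
term is the Fourier transform of a positive even function. The matrix
$\hat I(0)=1-C(0)/2$ is irreducible and has spectral radius less than $1$. So the Neumann
series shows that $C(k)^{-1}_{ab}$ is the Fourier transform of a strictly positive even
function. It is $O(e^{-d_a|k|/2})$ at infinity in every horizontal strip.

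The same holds for $C^\circ$. Since $[l]/2\cosh(k/2)$ is also the transform of a positive
function for $0<l<\nu$, the product $[l]\,C(k)^{-1}_{b_0a}$ is one too. This proves the
first two assertions.

Direct expansion gives
\[
\det C(k)=
\begin{cases}
\prod_e\big(2\cosh\frac k2-2\cos\frac{\pi e}{h^\vee}\big)&\text{types }A,D,E,\\[2pt]
2\cosh(h^\vee k/4)&\text{types }B,C,\\[2pt]
2\cosh(h^\vee k/6)-1&\text{types }F_4,G_2,
\end{cases}
\]
where $e$ runs over the exponents of $\g$. In each case all zeros are imaginary, and those
nearest to the real axis are the simple zeros $\pm\ii\vs$.

For $0\le\kappa\le\vs$, the matrix $C(\ii\kappa)$ is real and irreducible, with non-positive
off-diagonal entries. It is the Cartan matrix at $\kappa=0$ and first becomes singular at
$\kappa=\vs$. So it is an $M$-matrix throughout. Its inverse for $\kappa<\vs$, and its
adjugate for $\kappa=\vs$, have strictly positive entries \cite{BP}. Thus every entry of
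$C(k)^{-1}$ has a simple pole at $\ii\vs$ with non-zero residue.

The matrix $C^\circ(k)$ is the type $A_{r'}$ matrix evaluated at $k/\nu$, so the same
statements hold for it with $\vf$ in place of $\vs$. In particular the extra factors in
\eqref{rho} are regular for $|\Im k|<\vf$ and positive at $k=\ii\vs$. Shifting the Fourier
contour past the first pole gives the asymptotics of $\rho_\sigma$ and of its derivatives.
The constant $\gamma_\sigma$ is non-zero, and it is positive because $\rho_\sigma>0$. \qed

\begin{thebibliography}{99}
\bibitem{Aff} I. Affleck, {\it Universal term in the free energy at a critical point and
the conformal anomaly}, Phys. Rev. Lett. {\bf 56} (1986) 746.
\bibitem{BCN} H. W. J. Bl\"ote, J. L. Cardy and M. P. Nightingale, {\it Conformal
invariance, the central charge, and universal finite-size amplitudes at criticality},
Phys. Rev. Lett. {\bf 56} (1986) 742.
\bibitem{Bab} H. M. Babujian, {\it Exact solution of the isotropic Heisenberg chain with
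arbitrary spins: thermodynamics of the model}, Nucl. Phys. {\bf B 215} (1983) 317.
\bibitem{BR} V. V. Bazhanov and N. Reshetikhin, {\it Restricted solid-on-solid models
connected with simply laced algebras and conformal field theory}, J. Phys. {\bf A 23}
(1990) 1477.
\bibitem{Ogi} E. I. Ogievetsky, {\it Factorized S-matrix with $G_2$ symmetry}, J. Phys.
{\bf G 12} (1986) L105.
\bibitem{Mar} M. J. Martins, {\it The spectrum properties of an integrable $G_2$ invariant
vertex model}, Nucl. Phys. {\bf B 989} (2023) 116131.
\bibitem{Li} G.-L. Li, J. Cao, P. Sun, W.-L. Yang, K. Shi and Y. Wang, {\it Exact solution
of a quantum integrable system associated with the $G_2$ exceptional Lie algebra},
arXiv:2408.04201.
\bibitem{HK} Y. Hu and C. L. Kane, {\it Fibonacci topological superconductor}, Phys. Rev.
Lett. {\bf 120} (2018) 066801.
\bibitem{LQSL} C. Li, V. L. Quito, D. Schuricht and P. L. S. Lopes, {\it $G_2$ integrable
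point characterization via isotropic spin-3 chains}, Phys. Rev. {\bf B 108} (2023) 165123.
\bibitem{Mar2} M. J. Martins, {\it The excitations of the sympletic integrable models and
their applications}, arXiv:cond-mat/0012159.
\bibitem{Suz} M. Suzuki, {\it Transfer-matrix method and Monte Carlo simulation in quantum
spin systems}, Phys. Rev. {\bf B 31} (1985) 2957.
\bibitem{Klu} A. Kl\"umper, {\it Free energy and correlation lengths of quantum chains
related to restricted solid-on-solid lattice models}, Ann. Physik {\bf 1} (1992) 540.
\bibitem{KS} A. Kl\"umper and K. Sakai, {\it The thermal conductivity of the spin-1/2 XXZ
chain at arbitrary temperature}, J. Phys. {\bf A 35} (2002) 2173.
\bibitem{JKS} G. J\"uttner, A. Kl\"umper and J. Suzuki, {\it From fusion hierarchy to
excited state TBA}, Nucl. Phys. {\bf B 512} (1998) 581.
\bibitem{Kun} A. Kuniba, {\it Thermodynamics of the $U_q(X_r^{(1)})$ Bethe ansatz system
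with $q$ a root of unity}, Nucl. Phys. {\bf B 389} (1993) 209.
\bibitem{GGKS} F. G\"ohmann, S. Goomanee, K. K. Kozlowski and J. Suzuki, {\it
Thermodynamics of the spin-1/2 Heisenberg--Ising chain at high temperatures: a rigorous
approach}, arXiv:1811.12020.
\bibitem{FGK} S. Faulmann, F. G\"ohmann and K. K. Kozlowski, {\it Low-temperature spectrum
of the quantum transfer matrix of the XXZ chain in the massless regime}, arXiv:2305.06679.
\bibitem{Dri} V. G. Drinfeld, {\it Hopf algebras and the quantum Yang--Baxter equation},
Soviet Math. Dokl. {\bf 32} (1985) 254.
\bibitem{Naka} H. Nakajima, {\it $t$-analogs of $q$-characters of Kirillov--Reshetikhin
modules of quantum affine algebras}, Represent. Theory {\bf 7} (2003) 259.
\bibitem{Her} D. Hernandez, {\it The Kirillov--Reshetikhin conjecture and solutions of
$T$-systems}, J. reine angew. Math. {\bf 596} (2006) 63.
\bibitem{GTL} S. Gautam and V. Toledano Laredo, {\it Yangians, quantum loop algebras, and
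abelian difference equations}, J. Amer. Math. Soc. {\bf 29} (2016) 775.
\bibitem{Cha} V. Chari, {\it Braid group actions and tensor products}, Int. Math. Res. Not.
(2002) 357.
\bibitem{GTLW} S. Gautam, V. Toledano Laredo and C. Wendlandt, {\it The meromorphic
$R$-matrix of the Yangian}, arXiv:1907.03525.
\bibitem{BP} A. Berman and R. J. Plemmons, {\it Nonnegative Matrices in the Mathematical
Sciences}, SIAM, 1994.
\bibitem{Nkn} T. Nakanishi, {\it Dilogarithm identities for conformal field theories and
cluster algebras: simply laced case}, Nagoya Math. J. {\bf 202} (2011) 23.
\bibitem{IIKKN} R. Inoue, O. Iyama, B. Keller, A. Kuniba and T. Nakanishi, {\it
Periodicities of T-systems and Y-systems, dilogarithm identities, and cluster algebras I,
II}, Publ. RIMS {\bf 49} (2013) 1 and 43.
\bibitem{dVMN} H. J. de Vega, L. Mezincescu and R. I. Nepomechie, {\it Thermodynamics of
integrable chains with alternating spins}, Phys. Rev. {\bf B 49} (1994) 13223.
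\bibitem{FM} E. Frenkel and E. Mukhin, {\it Combinatorics of $q$-characters of
finite-dimensional representations of quantum affine algebras}, Commun. Math. Phys.
{\bf 216} (2001) 23.
\bibitem{CP} V. Chari and A. Pressley, {\it Fundamental representations of Yangians and
singularities of $R$-matrices}, J. reine angew. Math. {\bf 417} (1991) 87.
\bibitem{GNW} N. Guay, H. Nakajima and C. Wendlandt, {\it Coproduct for Yangians of affine
Kac--Moody algebras}, Adv. Math. {\bf 338} (2018) 865.
\end{thebibliography}

\end{document}
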